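\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dlog}{d\log}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Indecomposable $K_2$ of a Very General Abelian Threefold}
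\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a very general complex abelian threefold $A$, the higher Chow groups $\CH^3(A,2)$ and $\CH^4(A,2)$ have infinite rank modulo decomposable classes. The same holds for $\CH^3(C\times C,2)$, where $C$ is a very general curve of genus three, and for the Prym variety of a very general bielliptic curve in every dimension at least three. The classes lie in the kernel of the regulator. They come from symbols of elliptic functions whose zeros and poles lie over branch points, and they are detected by an infinitesimal invariant which we compute in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over $\C$. For $m\ge 1$, multiplication by constants gives a map between Bloch's higher Chow groups
\begin{equation}\label{eqn_dec}
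\CH^{p-1}(X,m-1)_{\Q}\otimes \C^*\to \CH^p(X,m)_{\Q}.
\end{equation}
Classes in the image are called \textit{decomposable}, and we denote the cokernel by $\CH^p_{\ind}(X,m)$. These cokernels measure the part of $K_m(X)_{\Q}$ which does not come from $K_{m-1}(X)$. For $m=0$, the analogous role is played by the Griffiths group.

On an abelian variety, the Griffiths group can be large even when the Hodge ring is as small as possible. Nori \cite{Nori}, building on Ceresa \cite{Ceresa}, proved that it has infinite rank for a very general abelian threefold. Fakhruddin \cite{Fak} proved the same for a very general abelian fivefold. So we ask the following.

\begin{question}\label{Question_main}
Let $m\ge 1$. Does a very general polarized abelian variety of dimension $g$ carry indecomposable classes in $K_m$? If so, does it carry infinitely many independent ones?
\end{question}

For $m=1$, Collino \cite{Collino} constructed indecomposable classes on hyperelliptic Jacobians, which cover the case $g=2$. Collino and Fakhruddin \cite{CF} found further indecomposable $K_1$-classes on Jacobians, with trivial regulator. For $m=2$, the case $g=1$ goes back to Bloch's symbols supported on torsion points \cite{BlochIrvine}; see also \cite{Collino}. Indecomposable classes on products can be obtained from exterior products, as studied by Rosenschon and Saito \cite{RS}. To our knowledge, no indecomposable $K_2$-class was known on a very general abelian variety of dimension greater than one.

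\subsection{Abelian Threefolds}
We answer both parts of Question \ref{Question_main} for $m=2$ and $g=3$.

\begin{theorem}\label{Thm_threefold}
Let $A$ be a very general polarized abelian threefold, of any polarization type. Then $\CH^3_{\ind}(A,2)$ and $\CH^4_{\ind}(A,2)$ are infinite dimensional $\Q$-vector spaces.
\end{theorem}

The classes remain indecomposable on the theta divisor, which gives a statement about surfaces.

\begin{corollary}\label{Cor_surface}
Let $C$ be a very general curve of genus three. Then $\CH^3_{\ind}(\Sym^2C,2)$ and $\CH^3_{\ind}(C\times C,2)$ are infinite dimensional.
\end{corollary}

\subsection{Prym Varieties of Bielliptic Curves}
A double cover of an elliptic curve branched at $2g$ points has a Prym variety of dimension $g$. According to Bardelli, Ciliberto and Verra \cite{BCV}, a general abelian threefold is isogenous to one of these. So Theorem \ref{Thm_threefold} is a special case of the following.

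\begin{theorem}\label{Thm_Prym}
Let $g\ge 3$, and let $A$ be the Prym variety of a very general double cover of an elliptic curve branched at $2g$ points. Then for every $3\le p\le g+1$, the kernel of the regulator
$$\CH^p(A,2)_{\Q}\to H^{2p-2}_{\mathcal D}(A,\Q(p))$$
has infinite dimensional image in $\CH^p_{\ind}(A,2)$.
\end{theorem}

These Prym varieties have $2g$ moduli, so they are not general when $g\ge 4$. We do not settle Question \ref{Question_main} in those dimensions.

\subsection{Symbols and Their Infinitesimal Invariant}
Let $C\to E$ be the double cover. The Abel--Prym map $C\to A$ sends all ramification points to the origin. Choose two branch points $p_1,p_2\in E$. On an \'etale cover of $E$, the points over $p_i$ differ by torsion, so they support the divisor of a function $f_i$. The tame symbols of $\{f_1,f_2\}$ then cancel on $A$ by Weil reciprocity. The use of torsion differences follows Bloch and Collino. Here, passing to the \'etale cover supplies them without imposing any condition on the moduli of $C$.

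We detect the resulting classes by an infinitesimal invariant in the sense of Griffiths, Green \cite{Green} and Voisin \cite{Voisin2}; see \cite{Voisin26} for a recent application to the Chow ring of very general abelian varieties. As in the work of Collino and Pirola \cite{CP}, the invariant is computed by an adjoint form. In the two directions which move $p_1$ and $p_2$, its value is an explicit elliptic function of the difference of the two points (cf. Proposition \ref{Prop_value}). Different \'etale covers give functions with different poles, and this yields infinite rank.

\subsection*{Outline}
In Section \ref{Sec_prelim}, we set up the infinitesimal invariant and review bielliptic curves. In Section \ref{Sec_classes}, we construct the classes. In Section \ref{Sec_value}, we evaluate their invariant on a particular Koszul cycle. In Section \ref{Sec_dec}, we show that the invariant of a decomposable class vanishes on this cycle. In Section \ref{Sec_proofs}, we prove the results stated above.

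\section{Preliminaries}\label{Sec_prelim}

\subsection{Higher Chow Groups}
We use the standard functorial properties of higher Chow groups and the localization sequence \cite{Bloch86,Bloch94}. For a smooth variety $Y$, one has $\CH^1(Y,1)=\cO(Y)^*$ and $\CH^1(Y,2)=0$. There is a cycle class in the cohomology of algebraic differential forms
\begin{equation}\label{eqn_cl}
\cl:\CH^p(Y,m)\to H^{p-m}(Y,\Omega^p_Y).
\end{equation}
It is the composite of the natural map to $H^{p-m}(Y,\mathcal K^M_p)$, the cohomology of the Gersten complex \cite{Rost}, with $\dlog:\mathcal K_p^M\to\Omega^p_Y$. It sends a unit $f$ to $\dlog f$. Up to universal signs, it is compatible with pullbacks, products and projective pushforwards.

We also need the following form of the Lefschetz theorem. We say that a class on an abelian scheme has \textit{weight} $i$ if $[2]^*$ acts on it by $2^i$.

\begin{lemma}\label{Lemma_Lefschetz}\textup{(\cite{DM}, \cite{Ku})}
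Let $A$ be an abelian variety of dimension $g\ge 2$ and let $\theta$ be a symmetric ample divisor class. Then $\CH^p(A,m)_{\Q}$ is the direct sum of its parts of weights $0,\ldots,2g$. Multiplication by $\theta^{g-2}$ maps the weight $2$ part of $\CH^3(A,2)_{\Q}$ isomorphically onto the weight $2g-2$ part of $\CH^{g+1}(A,2)_{\Q}$.
\end{lemma}

Indeed, the cited papers give a decomposition of the Chow motive $h(A)=\bigoplus h^i(A)$, with $[2]^*=2^i$ on $h^i(A)$, and an isomorphism $\theta^{g-2}:h^2(A)\to h^{2g-2}(A)(g-2)$.

\subsection{The Infinitesimal Invariant}
Let $f:\cA\to B$ be an abelian scheme of relative dimension $g$ over a smooth affine variety. Put $\cH^{a,q}=R^qf_*\Omega^a_{\cA/B}$. A tangent vector $\xi\in T_b=T_bB$ acts on $H^*(A_b)$ by cup product with its Kodaira--Spencer class. This action is a derivation which maps $H^{1,0}$ to $H^{0,1}$ and kills $H^{0,1}$. For $m\ge1$, it gives a Koszul complex
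\begin{equation}\label{eqn_Koszul}
\textstyle\bigwedge^{m+1}T_b\otimes H^{2,0}(A_b)\xrightarrow{\ \partial\ }\bigwedge^{m}T_b\otimes H^{1,1}(A_b)\xrightarrow{\ \partial\ }\bigwedge^{m-1}T_b\otimes H^{0,2}(A_b),
\end{equation}
where for example
$$\partial(\xi\wedge\xi'\otimes\Phi)=\xi'\otimes\xi\Phi-\xi\otimes\xi'\Phi.$$
By Poincar\'e duality, \eqref{eqn_Koszul} is dual to the fiber at $b$ of the complex
\begin{equation}\label{eqn_dualKoszul}
\Omega^{m-1}_B\otimes\cH^{g,g-2}\to\Omega^m_B\otimes\cH^{g-1,g-1}\to\Omega_B^{m+1}\otimes\cH^{g-2,g}.
\end{equation}

Filter $\Omega^{g-1+m}_{\cA}$ by the number of factors coming from $B$. The resulting spectral sequence converges to $H^q(\cA,\Omega^{g-1+m}_{\cA})$. Its first page consists of the spaces
$$H^0(B,\Omega^s_B\otimes\cH^{g-1+m-s,q}),$$
of weight $g-1+m-s+q$, and $d_1$ is given by the Kodaira--Spencer class. The differential $d_r$ raises $s$ by $r$ and $q$ by one, and it commutes with $[2]^*$. So it vanishes for $r\ge 2$. It follows that the weight $2g-2$ summand of $H^{g-1}(\cA,\Omega_{\cA}^{g-1+m})$ is the middle cohomology of the global sections of \eqref{eqn_dualKoszul}.

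\begin{definition}\label{Def_delta}
Let $Z\in\CH^{g-1+m}(\cA,m)_{\Q}$. Represent the weight $2g-2$ component of $\cl(Z)$ by a cocycle in $H^0(B,\Omega^m_B\otimes\cH^{g-1,g-1})$. Its value at $b$ defines a linear form $\delta_b(Z)$ on the middle homology of \eqref{eqn_Koszul}, independent of the representative. We call $\delta_b(Z)$ the \textit{infinitesimal invariant} of $Z$ at $b$.
\end{definition}

The construction commutes with pullback along a morphism of smooth affine bases. We will use two further properties.

\begin{lemma}\label{Lemma_product}
Let $Y\in\CH^g(\cA,1)_{\Q}$ and $a\in\cO(B)^*$. Suppose that $\Phi\in H^{1,1}(A_b)$ is killed by $\xi_1,\xi_2\in T_b$, and that $\xi_1\otimes\Phi$ and $\xi_2\otimes\Phi$ are both Koszul boundaries. Then
$$\delta_b(Y\cdot a)(\xi_1\wedge\xi_2\otimes\Phi)=0.$$
\end{lemma}
\begin{proof}
We have $\cl(Y\cdot a)=\pm\dlog a\wedge\cl(Y)$, and $\dlog a$ is pulled back from $B$. So up to sign, the value in question is
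$$\dlog a(\xi_1)\cdot\delta_b(Y)(\xi_2\otimes\Phi)-\dlog a(\xi_2)\cdot\delta_b(Y)(\xi_1\otimes\Phi).$$
Both terms are zero, since $\delta_b(Y)$ vanishes on boundaries.
\end{proof}

When $\dim B=2$, the canonical bundle of $\cA$ is $\Omega^{g+2}_{\cA}$, and
\begin{equation}\label{eqn_top}
H^{g-1}(\cA,\Omega^{g+2}_{\cA})=H^0(B,\Omega^2_B\otimes\cH^{g,g-1}).
\end{equation}
So a class $\gamma$ in \eqref{eqn_top} and a class $\eta\in H^{0,1}(A_b)$ have a pairing $\langle\gamma,\eta\rangle\in\bigwedge^2T_b^*$.

\begin{lemma}\label{Lemma_pairing}
Suppose that $\dim B=2$. Let $\tilde\omega\in H^0(\cA,\Omega^1_{\cA})$ have weight one, and let $\omega$ be its restriction to $A_b$. Then for $Z\in\CH^{g+1}(\cA,2)_{\Q}$, $\eta\in H^{0,1}(A_b)$ and $\xi_1,\xi_2\in T_b$, the element $\xi_1\wedge\xi_2\otimes\omega\wedge\eta$ is a Koszul cycle, and
$$\delta_b(Z)(\xi_1\wedge\xi_2\otimes\omega\wedge\eta)=\pm\langle\tilde\omega\wedge\cl(Z),\eta\rangle(\xi_1,\xi_2).$$
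\end{lemma}
\begin{proof}
Since $\omega$ lifts to a form on the total space, it is killed by $T_b$. This gives the first claim. The space \eqref{eqn_top} has weight $2g-1$, so only the weight $2g-2$ component of $\cl(Z)$ contributes to $\tilde\omega\wedge\cl(Z)$. That component is the image of the representing cocycle under the inclusion
$$f^*\Omega^2_B\otimes\Omega^{g-1}_{\cA/B}\subseteq\Omega^{g+1}_{\cA}.$$
On this subsheaf, wedge product with $\tilde\omega$ depends only on the restriction of $\tilde\omega$ to the fibers. The formula follows.
\end{proof}

\subsection{Bielliptic Curves}\label{Sec_bielliptic}
From now on $g\ge 3$. Let $E$ be an elliptic curve with distinct points $p_1,\ldots,p_{2g}$, where $p_{2g}$ is the origin. Let $L$ be a line bundle of degree $g$ with a section $\beta\in H^0(E,L^2)$ whose divisor is $\sum p_i$. These data define a double cover
$$C=\{y^2=\beta\}\to E$$
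with involution $\iota$. Its Prym variety is $A=(1-\iota)J(C)$, and the Abel--Prym map is
$$u:C\to A,\qquad x\mapsto[x-\iota x].$$
It satisfies $u\circ\iota=-u$, and it sends every ramification point to $0$. The pullback $u^*$ identifies $H^1(A,\C)$ with the anti-invariant part of $H^1(C,\C)$.

Write $E=\C/\Lambda$, with coordinate $z$, and put $W=H^0(E,L)$. We identify $W$ with $H^{1,0}(A)$ by sending $\alpha$ to the anti-invariant form $\omega_\alpha=\alpha\,dz/y$. We identify $H^{0,1}(A)$ with $W^*$ by
\begin{equation}\label{eqn_eta}
\eta(\alpha)=\int_C\omega_\alpha\wedge u^*\eta.
\end{equation}

Let $B$ be a connected affine variety, \'etale over the moduli stack $\mathcal M_{1,2g}$, which carries a family of such covers. Denote the family of curves by $\cC\to B$ and the family of Prym varieties by $\cA\to B$. The tangent space of $B$ is
$$T_b=H^1\big(E,T_E(-\textstyle\sum p_i)\big)=H^1(C,T_C)^{\iota}\cong H^0(E,L^2)^*.$$
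The codifferential of the period map of a curve is the multiplication of one-forms. So after scaling the last identification, the action of $T_b$ on $H^{1,0}(A)$ is
\begin{equation}\label{eqn_KS}
(\xi\alpha)(\alpha')=\xi(\alpha\alpha'),\qquad \alpha,\alpha'\in W
\end{equation}
(cf. \cite{MP}). For $i=1,2$, let $\xi_i=\partial/\partial p_i$ be the vector which moves $p_i$ and fixes $E$ and the other branch points. It pairs with a quadratic differential through the residue at $p_i$. So as a functional on $H^0(E,L^2)$, it is a nonzero multiple of evaluation at $p_i$.

\begin{lemma}\label{Lemma_dominant}\textup{(cf. \cite{BCV})}
When $g=3$, a very general polarized abelian threefold is isogenous to $A_b$ for a very general $b\in B$.
\end{lemma}
\begin{proof}
The line bundle $L$ embeds $E$ as a plane cubic, which lies on no conic. So $\Sym^2W\to H^0(E,L^2)$ is an isomorphism of six-dimensional spaces. By \eqref{eqn_KS}, $B$ is \'etale over a moduli stack of polarized abelian threefolds. The moduli spaces for different polarization types are related by finite correspondences given by isogenies.
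\end{proof}

\section{Construction of the Classes}\label{Sec_classes}

Let $n$ be a prime number. Let $E_n=\C/n\Lambda\to E$ be the natural \'etale cover. Algebraically, it is multiplication by $n$ on $E$.

\begin{definition}\label{Def_marking}
An \textit{$n$-marking} consists of
\begin{itemize}
\item[(1)] a nonzero point $t$ in the kernel of $E_n\to E$,
\item[(2)] points $q_1,q_2\in E_n$ over $p_1,p_2$, and
\item[(3)] a rational function $F$ on $E_n$ with $\dv F=n[0]-n[t]$ and $\prod_{k=0}^{n-1}F(z+kt)=1$.
\end{itemize}
\end{definition}

The product in (3) is constant for any function with the given divisor, so (3) determines $F$ up to an $n$-th root of unity. Therefore $n$-markings are parameterized by a finite \'etale cover of $B$. In this section and the next, we assume that the family over $B$ has an $n$-marking.

Let $\cD\to B$ be the family of smooth curves $D=C\times_EE_n$, and let $v:\cD\to\cA$ be the composite of the projection to $\cC$ with $u$. Consider the rational functions on $\cD$ given by
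$$f_1=F(z-q_1),\qquad f_2=F(z-q_2).$$
Their zeros and poles lie over the branch points $p_1$ and $p_2$, so they are mapped by $v$ to the zero section. Let $U\subseteq\cA$ be the complement of the zero section. Then $f_1$ and $f_2$ are units on $v^{-1}(U)$, and their product in higher Chow groups is a class $\{f_1,f_2\}\in\CH^2(v^{-1}(U),2)$.

\begin{proposition}\label{Prop_class}
There is a unique class $Z_n\in\CH^{g+1}(\cA,2)$ whose restriction to $U$ is $v_*\{f_1,f_2\}$.
\end{proposition}
\begin{proof}
The zero section has codimension $g$, so the localization sequence reads
$$0=\CH^1(B,2)\to\CH^{g+1}(\cA,2)\to\CH^{g+1}(U,2)\to\CH^1(B,1)=\cO(B)^*.$$
The image of $v_*\{f_1,f_2\}$ in $\cO(B)^*$ can be computed at the generic point of $B$. Since localization commutes with proper pushforward, it is the product of the norms of the tame symbols of $\{f_1,f_2\}$ at the points of $v^{-1}(0)$. These points include all zeros and poles of $f_1$ and $f_2$. So the product equals $1$ by Weil reciprocity.
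\end{proof}

\section{Computation of the Infinitesimal Invariant}\label{Sec_value}

\subsection{A Koszul Cycle}
Choose a section $\sigma\in W$ such that
\begin{equation}\label{eqn_sigma}
\sigma(p_2)=0,\quad\text{and $\sigma$ has a simple zero at }p_1.
\end{equation}
By Riemann--Roch, this is possible unless $g=3$ and $L\cong\cO(2p_1+p_2)$. The latter is a proper closed condition, as one sees by moving $p_3$, and we remove it from $B$. Trivialize $L$ near $p_1$, and let $\eta\in W^*=H^{0,1}(A)$ be evaluation at $p_1$. By \eqref{eqn_KS}, we have $\xi_1\sigma=\xi_2\sigma=0$. So
\begin{equation}\label{eqn_cycle}
c=\xi_1\wedge\xi_2\otimes\sigma\wedge\eta
\end{equation}
is a cycle of \eqref{eqn_Koszul} for $m=2$.

Define elliptic functions on $E_n$ by
$$\varphi=F'/F,\qquad R_n(x)=\varphi(x)-\varphi(x+t).$$
The function $\varphi$ has two simple poles, with residue $n$ at $0$ and residue $-n$ at $t$. The main result of this section is the following.

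\begin{proposition}\label{Prop_value}
At every point $b\in B$, we have
$$\delta_b(Z_n)(c)=\kappa\cdot n\,R_n(q_1-q_2),$$
where $\kappa\neq0$ depends on $b$ and $c$, but not on $n$ or on the marking.
\end{proposition}

\subsection{Moving Two Branch Points}Let $S\to B$ be the two-parameter family through $b$ along which $(E,p_3,\ldots,p_{2g})$ is constant. Thus $(p_1,p_2):S\to E\times E$ is \'etale, and $T_bS$ has basis $\xi_1,\xi_2$. We take $S$ connected and affine. The point $t$ and the function $F$ are constant on $S$, since there are only finitely many choices for them. After shrinking $S$, we extend $\sigma$ to a family of sections of $L(-p_1-p_2)$. Then $h=\sigma/y$ is a rational function on the threefold $\cC_S$.

\begin{lemma}\label{Lemma_lift}
The form $h\,dz$ is regular on $\cC_S$. It equals $u^*\tilde\omega$ for a form $\tilde\omega\in H^0(\cA_S,\Omega^1_{\cA_S})$ of weight one.
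\end{lemma}
\begin{proof}
Regularity is clear away from the ramification locus. Near the ramification point over $p_j$, choose a local function $w$ with $z-p_j=w^2$, so that $y$ is a unit times $w$. For $j\ge3$, the point $p_j$ is constant, so $dz=2w\,dw$ cancels the pole of $h$. For $j=1,2$, the section $\sigma$ is divisible by $w^2$, so $h$ itself is regular.

Consider $\sigma$ as a section of $\cH^{1,0}$ over $S$. The obstruction to lifting it to a one-form on $\cA_S$ lies in $H^0(S,\Omega^1_S\otimes\cH^{0,1})$. Its image under $u^*$ is the corresponding obstruction on $\cC_S$, which vanishes because $h\,dz$ is a lift. Since $u^*$ is injective on $\cH^{0,1}$, a lift $\tilde\omega$ exists. Replace it by its odd part under $[-1]^*$.

A one-form on $\cA_S$ or $\cC_S$ which vanishes on the fibers is pulled back from $S$. If it is also anti-invariant under $[-1]$, respectively $\iota$, then it is zero. Applying this to $[2]^*\tilde\omega-2\tilde\omega$ and to $u^*\tilde\omega-h\,dz$ finishes the proof.
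\end{proof}

Put $\varphi_i=\varphi(z-q_i)$. Since $dq_i=dp_i$, we have $\dlog f_i=\varphi_i\cdot(dz-dp_i)$ on $\cD_S$. Therefore
\begin{equation}\label{eqn_adjoint}
\gamma:=v^*\tilde\omega\wedge\dlog f_1\wedge\dlog f_2=\varphi_1\varphi_2\,h\;dz\wedge dp_1\wedge dp_2.
\end{equation}

\begin{lemma}\label{Lemma_adjoint}
The three-form $\gamma$ is regular on $\cD_S$, and
$$\tilde\omega\wedge\cl(Z_n|_{\cA_S})=\pm v_*\gamma\quad\text{in }H^{g-1}(\cA_S,\Omega^{g+2}_{\cA_S}).$$
\end{lemma}
\begin{proof}
Poles of $\gamma$ can only occur over $p_1$ and $p_2$. There, in the coordinates $(w,p_1,p_2)$, the function $\varphi_1\varphi_2$ has a pole of order at most two in $w$. The function $h$ is divisible by $w$, and
$$dz\wedge dp_1\wedge dp_2=2w\,dw\wedge dp_1\wedge dp_2.$$
So $\gamma$ is regular.

Both $\cD$ and $\cA$ are smooth over $B$, so $v_*$ commutes with restriction to $S$. Hence the class of $Z_n$ on $U_S$ is $\pm v_*(\dlog f_1\wedge\dlog f_2)$. By the projection formula, the claimed equality holds after restriction to $U_S$. The complement of $U_S$ has codimension $g$, so the local cohomology of a line bundle along it vanishes in degree $g-1$. The restriction to $U_S$ is therefore injective on $H^{g-1}$.
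\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_value}]
The invariant can be computed on $S$. Under relative Serre duality, the map $v_*$ of Lemma \ref{Lemma_adjoint} is the transpose of $v^*:H^{0,1}(A)\to H^{0,1}(D)$. So Lemma \ref{Lemma_pairing} and \eqref{eqn_adjoint} show that, up to a universal nonzero constant, $\delta_b(Z_n)(c)$ equals
$$\int_D\varphi_1\varphi_2\,\omega_\sigma\wedge v^*\eta=\int_C\psi\,\omega_\sigma\wedge u^*\eta,$$
where $\psi$ is the trace of $\varphi_1\varphi_2$ from $E_n$ to $E$.

The function $\psi$ has at most simple poles at $p_1$ and $p_2$, and no other poles. So $\psi\sigma\in W$. By \eqref{eqn_eta} and the choice of $\eta$, the last integral is
$$(\psi\sigma)(p_1)=\sigma'(p_1)\cdot\Res_{p_1}(\psi\,dz).$$
Here $\sigma'(p_1)\ne0$ by \eqref{eqn_sigma}. Over $p_1$, the function $\varphi_2$ is regular, while $\varphi_1$ has residue $n$ at $q_1$ and residue $-n$ at $q_1+t$. Hence
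$$\Res_{p_1}(\psi\,dz)=n\,\varphi(q_1-q_2)-n\,\varphi(q_1-q_2+t)=n\,R_n(q_1-q_2),$$
as claimed.
\end{proof}

\section{Decomposable Classes}\label{Sec_dec}

In this section, we verify the hypothesis of Lemma \ref{Lemma_product} for the cycle $c$. This uses deformations transverse to $S$.

\begin{proposition}\label{Prop_boundary}
Both $\xi_1\otimes\sigma\wedge\eta$ and $\xi_2\otimes\sigma\wedge\eta$ lie in the image of
$$\textstyle\partial:\bigwedge^2T_b\otimes H^{2,0}(A)\to T_b\otimes H^{1,1}(A).$$
\end{proposition}
\begin{proof}
Since $\deg L\ge3$, there is a section $\sigma_1\in W$ which vanishes at $p_2$ but not at $p_1$. By \eqref{eqn_KS}, $\xi_2\sigma_1=0$, and $\xi_1\sigma_1$ is a nonzero multiple of $\eta$. So
$$\partial(\xi_1\wedge\xi_2\otimes\sigma\wedge\sigma_1)=\xi_2\otimes\sigma\wedge\xi_1\sigma_1$$
is a nonzero multiple of $\xi_2\otimes\sigma\wedge\eta$.

For the other element, put $G=\dv\sigma-p_1$. By \eqref{eqn_sigma}, this effective divisor does not contain $p_1$. Since $L(-p_1)$ is base point free, there is a section $\sigma_2\in W$ which vanishes at $p_1$ and at no point of $G$. We claim that the rule
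\begin{equation}\label{eqn_xi}
\sigma\alpha'+\sigma_2\alpha\mapsto\alpha(p_1),\qquad\alpha,\alpha'\in W,
\end{equation}
is a well-defined functional on $\sigma W+\sigma_2W\subseteq H^0(E,L^2)$. Indeed, if $\sigma\alpha'+\sigma_2\alpha=0$, then $\alpha$ vanishes on $G$. The space
$$H^0(E,L(-G))\cong H^0(E,\cO(p_1))$$
is one-dimensional, so it is spanned by $\sigma$. Hence $\alpha(p_1)=0$, which proves the claim.

Extend \eqref{eqn_xi} to a functional $\xi\in H^0(E,L^2)^*=T_b$. By \eqref{eqn_KS}, we have $\xi\sigma=0$ and $\xi\sigma_2=\eta$, while $\xi_1\sigma=\xi_1\sigma_2=0$. Therefore
$$\partial(\xi\wedge\xi_1\otimes\sigma\wedge\sigma_2)=\xi_1\otimes\sigma\wedge\eta,$$
which completes the proof.
\end{proof}

Let $\bar K$ be an algebraic closure of $\C(B)$. Decomposable classes on the geometric generic fiber $\cA_{\bar K}$ are defined by \eqref{eqn_dec}, with $\bar K^*$ in place of $\C^*$.

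\begin{corollary}\label{Cor_dec}
Suppose that $Z\in\CH^{g+1}(\cA,2)_{\Q}$ is decomposable on $\cA_{\bar K}$. Then $\delta_b(Z)(c)=0$ for all $b$ in a dense Zariski open subset of $B$.
\end{corollary}
\begin{proof}
Higher Chow groups commute with the limit defining $\cA_{\bar K}$. So there is a nonempty affine variety $B'$, \'etale over $B$, such that on $\cA_{B'}$ we have a finite sum
$$Z=\sum_j Y_j\cdot a_j,\qquad Y_j\in\CH^g(\cA_{B'},1)_{\Q},\quad a_j\in\cO(B')^*.$$
The Koszul complex at a point of $B'$ is the same as at its image in $B$. By Lemma \ref{Lemma_product} and Proposition \ref{Prop_boundary}, $\delta_b(Z)(c)=0$ at every point in the image of $B'$.
\end{proof}

\section{Proofs of the Main Results}\label{Sec_proofs}

\subsection{Linear Independence}
Choose a basis $\lambda,\mu$ of $\Lambda$. For each prime $n$, take $t$ to be the image of $\lambda$ in $\C/n\Lambda$. We regard all the functions $R_n$ as meromorphic functions on $\C$.

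\begin{lemma}\label{Lemma_independent}
The functions $R_n$, for $n$ prime, are linearly independent over $\C$.
\end{lemma}
\begin{proof}
The function $R_n$ has residue $2n$ at every point of $n\Lambda$, and its other poles lie in $\pm\lambda+n\Lambda$. In particular, the $\mu$-coordinate of every pole of $R_n$ is divisible by $n$. So $n\mu$ is a pole of $R_n$, but not of $R_{n'}$ for any other prime $n'$.
\end{proof}

\begin{proposition}\label{Prop_generic}
The weight $2g-2$ part of $\CH^{g+1}(\cA_{\bar K},2)_{\Q}$ has infinite dimensional image in $\CH^{g+1}_{\ind}(\cA_{\bar K},2)$.
\end{proposition}
\begin{proof}
Let $N$ be a finite set of primes. Over a small analytic ball $\Delta\subseteq B$, choose the lattice $\Lambda$, its basis $\lambda,\mu$, and lifts $x_1,x_2\in\C$ of $p_1,p_2$, all varying holomorphically. For each $n\in N$, the images of $\lambda,x_1,x_2$ in $E_n$, together with a choice of $F$, give an $n$-marking over $\Delta$. These markings define a section over $\Delta$ of a finite \'etale cover of $B$. Replace $B$ by the connected component of this cover which contains the section. This does not change $\bar K$, and Proposition \ref{Prop_class} now provides a class $Z_n$ for every $n\in N$.

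Put
$$Z_n'=\prod_{\substack{0\le i\le 2g\\ i\ne 2g-2}}\frac{[2]^*-2^i}{2^{2g-2}-2^i}\;Z_n.$$
By Lemma \ref{Lemma_Lefschetz}, the restriction of $Z_n'$ to $\cA_{\bar K}$ has weight $2g-2$. By Definition \ref{Def_delta}, the classes $Z_n'$ and $Z_n$ have the same infinitesimal invariant.

Suppose that $\sum_{n\in N}r_nZ_n'$ is decomposable on $\cA_{\bar K}$, with $r_n\in\Q$. By Corollary \ref{Cor_dec} and Proposition \ref{Prop_value},
\begin{equation}\label{eqn_relation}
\sum_{n\in N}r_n\,n\,R_n(x_1-x_2)=0
\end{equation}
on a dense open subset of $\Delta$. On this set we can move $x_1$ while keeping $\lambda$, $\mu$ and $x_2$ fixed. So \eqref{eqn_relation} gives a linear relation among the meromorphic functions $R_n$ for a fixed lattice. By Lemma \ref{Lemma_independent}, every $r_n$ is zero. Thus the image has dimension at least $|N|$, and $N$ was arbitrary.
\end{proof}

\subsection{Other Codimensions}
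\begin{proof}[Proof of Theorem \ref{Thm_Prym}]
For very general $b\in B$, there is an isomorphism of fields $\C\cong\bar K$ under which $A=A_b$ becomes isomorphic to $\cA_{\bar K}$ (cf. \cite[Lemma 2.1]{Vial}). After a translation, it preserves the group law. So by Proposition \ref{Prop_generic}, there are infinitely many classes of weight $2g-2$ in $\CH^{g+1}(A,2)_{\Q}$ which are independent modulo decomposable classes.

Let $\theta$ be a symmetric ample divisor class on $A$. By Lemma \ref{Lemma_Lefschetz}, we can write these classes as $\theta^{g-2}\cdot Y_j$, where $Y_j\in\CH^3(A,2)_{\Q}$ has weight two. Multiplication by $\theta$ preserves decomposable classes. So for each $3\le p\le g+1$, the classes $\theta^{p-3}\cdot Y_j$ are independent in $\CH^p_{\ind}(A,2)$.

These classes have weight $2p-4$. On the other hand, $H^{2p-2}(A,\Q)\cap F^p=0$. So $H^{2p-2}_{\mathcal D}(A,\Q(p))$ is a quotient of $H^{2p-3}(A,\C)$, and it has weight $2p-3$. The regulator commutes with $[2]^*$, so it vanishes on all of the classes.
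\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_threefold}]
An isogeny induces an isomorphism of rational Chow motives \cite{DM}, and hence of the groups $\CH^p_{\ind}(-,2)$. So the theorem follows from Theorem \ref{Thm_Prym} and Lemma \ref{Lemma_dominant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_surface}]
The Jacobian $A=J(C)$ is a very general principally polarized abelian threefold. Let $\theta$ be the class of a symmetric theta divisor, which is the image of $\Sym^2C$ under an Abel map. By the two proofs above, there are infinitely many $Y_j\in\CH^3(A,2)_{\Q}$ such that the classes $\theta\cdot Y_j$ are independent in $\CH^4_{\ind}(A,2)$.

Let $\Sigma$ be $\Sym^2C$ or $C\times C$, and let $i:\Sigma\to A$ be the Abel map. By the projection formula,
$$i_*i^*Y_j=e\,\theta\cdot Y_j,$$
where $e=1$ or $e=2$, respectively. Since $i_*$ preserves decomposable classes, the classes $i^*Y_j$ are independent in $\CH^3_{\ind}(\Sigma,2)$.
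\end{proof}

\begin{remark}
We used that the base curve has genus one in Definition \ref{Def_marking}. On an \'etale cover of an elliptic curve, two points in the same fiber always differ by torsion. For a base of higher genus, this is a condition on the branch points. So the construction does not extend as it stands to the families of Prym varieties which dominate the moduli of abelian fourfolds and fivefolds.
\end{remark}

\end{document}
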